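\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{alg}[theorem]{Algorithm}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\nr}[1]{\|#1\|}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{Anderson acceleration of type I converges with finite depth\\ on noncontractive and indefinite problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anderson acceleration often finds fixed points from which the underlying iteration diverges. We prove a theorem of this kind for the sliding-window method of type I, without restarts, regularization or assumptions on its coefficients. Let $g$ be an affine map of a Hilbert space such that $I-g'$ is invertible and is the sum of a coercive and a compact operator. Then for every mixing parameter and every sufficiently large fixed depth, the smallest residual in the window converges linearly to zero from every starting point. The depth does not depend on the dimension, and neither contractivity nor definiteness is required. For a suitable mixing parameter, the depth needed is linear in the number of noncoercive directions. If $g'$ is compact, each window of the undamped method obeys the singular value bound known for full GMRES. The least-squares method (type II) fails under the same hypotheses at every depth, but it converges when type I steps are interleaved with it. With safeguards, the results extend locally to nonlinear maps.
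\end{abstract}

\section{Introduction}
Anderson acceleration \cite{anderson} builds each iterate of a fixed-point method from the $m+1$ iterates before it and their residuals. It is a standard tool in electronic structure, fluid dynamics and optimization; see the survey \cite{saad}. Fang and Saad \cite{FS} distinguish two ways to choose the coefficients. Type II minimizes the combined residual, and type I makes it orthogonal to the recent steps. For linear problems and unlimited depth they are essentially GMRES and the Arnoldi method, respectively \cite{WN}. In practice the depth $m$ is fixed and the window slides, and these equivalences are lost.

The theory of the sliding window is mostly a theory of type II and of contractions. Toth and Kelley \cite{TK} proved local convergence when the coefficients stay bounded. Evans, Pollock, Rebholz and Xiao \cite{EPRX} showed that each step improves the contraction factor by the gain of the least-squares problem, up to higher order terms. A priori improvements of the factor were obtained by Garner, Lerman and Zhang \cite{GLZ} and by Lerman and Zhang \cite{LZ}. Quartz, Liu and De Sterck \cite{QLD} determined which Lipschitz constants guarantee global convergence. For type I, there are results for a restarted and safeguarded method on nonexpansive maps \cite{ZOB}, and an analysis of restarted methods of both types \cite{WBLY}.

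The most striking successes of the method, however, occur where the plain iteration diverges. In \cite{EPRX} it computes steady Navier--Stokes flows at Reynolds numbers where Picard iteration fails and the flow is apparently unstable. The one-step estimates of \cite{EPRX,PR} are consistent with this. But they contain the gain, which is known only after the step has been taken, so they do not show that any given depth converges. We know of no earlier convergence theorem for an unmodified sliding-window Anderson method that allows $I-g'$ to be indefinite.

This paper proves such a theorem for type I. The only hypothesis is that $I-g'$ is invertible and satisfies a G{\aa}rding inequality, which is the classical condition for the stability of Galerkin discretizations. For affine maps, Theorem \ref{thm:main} shows that a sufficiently large fixed depth gives linear convergence of the smallest residual in the window, from every starting point and for every mixing parameter. The depth is independent of the dimension, and $g'$ need not be compact or small in any sense. Theorem \ref{thm:rate} and Corollary \ref{cor:rate} give explicit depths and rates. They are finite-memory counterparts of the GMRES bounds of Moret \cite{moret} and Blechta \cite{blechta}, and of Griewank's theorem on Broyden's method in Hilbert space \cite{griewank}.

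The result has three limitations. It is false for pure type II (\S\ref{sec:II}), although type II steps may be mixed in. For nonlinear maps we obtain local convergence only after adding safeguards (Theorem \ref{thm:nonlinear}). Finally, the depth that we obtain for an arbitrary mixing parameter is very large; the explicit bounds require that this parameter not be too small.

The proofs avoid comparing the iteration with a Krylov method. Instead we keep only the orthogonality relations among the most recent steps, which hold whatever the older part of the window contains. These relations form a triangular matrix whose diagonal entries are, up to sign, squared residual norms, and so cannot vanish through indefiniteness. We then estimate this matrix in two ways. The first compares its determinant with singular values, a device used in \cite{moret} and in the analysis of greedy algorithms \cite{DPW}. The second averages its entries, using a standard energy increment argument.

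The algorithm and notation are in \S\ref{sec:alg}, and the estimates just described are in \S\ref{sec:tech}. The convergence theorems are proved in \S\ref{sec:rates}. In \S\ref{sec:ex} we give counterexamples and applications.

\section{Anderson acceleration}\label{sec:alg}
Let $X$ be a real Hilbert space with inner product $(\cdot,\cdot)$, and let $g:X\to X$ have a fixed point $x^*$. Fix a mixing parameter $\beta>0$ and write
\[
w(x)=\beta(g(x)-x),\qquad w_k=w(x_k),\qquad e_k=x_k-x^* .
\]

\begin{alg}[Anderson iteration of depth $m$]\label{alg:aa}
Choose $x_0\in X$. For $k=0,1,\dots$, let $m_k=\min\{k,m\}$ and call $x_{k-m_k},\dots,x_k$ the window. Let $S_k$ be the span of the differences of its points. For coefficients $\alpha_{k-m_k},\dots,\alpha_k$ put $x_k^\alpha=\sum_j\alpha_jx_j$ and $w_k^\alpha=\sum_j\alpha_jw_j$.

[a.] Choose $\alpha$ with $\sum_j\alpha_j=1$ such that $w_k^\alpha\perp S_k$ (type I), or such that $\nr{w_k^\alpha}$ is minimal (type II).

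[b.] Set $x_{k+1}=x_k^\alpha+w_k^\alpha$.
\end{alg}

The iteration stops if $w_k=0$. There is then nothing to prove, so we consider only runs that do not stop. Progress is measured by the smallest residual in the window,
\[
r_k=\min_{k-m_k\le j\le k}\nr{w_j}.
\]
The following operators are used throughout:
\[
A=\beta\,(I-g'(x^*)),\qquad M=I-A,\qquad K=A^{-1}-I=MA^{-1}.
\]
If $g$ is affine, then $w_k=-Ae_k$.

A type I step may be undefined, and for affine $g$ we adopt the following convention in that case. The step asks for $s\in S_k$ with $w_k-As\perp S_k$. If there is none, the compression of $A$ to $S_k$ is singular. Hence there is an $\alpha$ with
\[
\textstyle\sum_j\alpha_j=0,\qquad x_k^\alpha\ne0,\qquad w_k^\alpha\perp S_k .
\]
We take any such $\alpha$ and set $x_{k+1}=x_k+x_k^\alpha+w_k^\alpha$. We call this a \emph{singular} step and all other type I steps \emph{regular}. Nothing special is done for steps that are merely close to singular.

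\section{Technical preliminaries}\label{sec:tech}

\begin{assumption}\label{as:G}
The map $g$ is Fr\'echet differentiable at $x^*$, and $A$ is boundedly invertible. There are $a>0$ and a closed subspace $V$ of finite codimension $p$ such that
\[
(Av,v)\ge a\nr{v}^2\qquad\text{for all }v\in V .
\]
\end{assumption}

Let $P$ be the orthogonal projector onto $V^\perp$. Splitting $v=(v-Pv)+Pv$ and using Young's inequality gives the G{\aa}rding inequality
\begin{equation}\label{eq:garding}
(Av,v)\ge \frac a2\nr v^2-b\nr{Pv}^2\quad(v\in X),\qquad b=\frac a2+\nr A+\frac{2\nr A^2}{a}.
\end{equation}
Thus $A$ is coercive plus compact. Conversely, every such operator is coercive on a subspace of finite codimension, because a compact operator has arbitrarily small norm on such a subspace. The validity of the assumption does not depend on $\beta$. It holds, for example, if $g'(x^*)$ is a strict contraction plus any compact operator and $1$ is not an eigenvalue.

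\subsection{Orthogonality relations in a sliding window}

\begin{definition}
Let $f\in X$ and $\eps\ge0$. Pairs $(y_k,t_k)\in X\times[0,1]$, $k=1,\dots,L$, with $\max\{\nr{y_k},t_k\}=1$ form an \emph{$\eps$-chain with base $f$} if
\begin{equation}\label{eq:chain}
|(y_k,\,A^{-1}y_k-t_kf)|\le\eps\quad\text{for all }k,\qquad
|(y_k,\,Ky_j-t_jf)|\le\eps\quad\text{for }j<k .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:chain}
Let $g$ be affine, with $A$ invertible. For each type I step put $y_k=-w_k^\alpha$ and $t_k=\sum_j\alpha_j\in\{0,1\}$. Fix $n\ge0$ and $\rho>0$. Then the pairs
\[
\frac{(y_k/\rho,\ t_k)}{\max\{\nr{y_k}/\rho,\ t_k\}},
\]
taken over any type I steps $k\in[n,n+m]$ in their natural order, form a $0$-chain with base $e_n/\rho$. This holds however the other iterates were produced.
\end{lemma}
\begin{proof}
Let $v_k=\sum_j\alpha_je_j$. For regular and singular steps alike,
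\begin{equation}\label{eq:step}
y_k=Av_k,\qquad e_{k+1}=(1-t_k)e_k+Mv_k,\qquad Mv_k=Ky_k .
\end{equation}
In a singular step $y_k\neq0$, so the denominators are positive. For $k\in[n,n+m]$ the window contains $x_n,\dots,x_k$. Hence $v_k-t_ke_n\in S_k$. For a type I step $j$ with $n\le j<k$ we also have
\[
Ky_j-t_je_n=e_{j+1}-(1-t_j)e_j-t_je_n\in S_k .
\]
Both vectors are orthogonal to $y_k$, and these relations are unchanged by the scaling.
\end{proof}

If the first component of one of these pairs has norm $\eta<1$, then step $k$ is regular and
\begin{equation}\label{eq:success}
\nr{w_k^\alpha}=\eta\rho,\qquad w_{k+1}=Mw_k^\alpha .
\end{equation}
So our task is to show that a long chain contains a small vector.

\begin{definition}
For $0<\eta\le1$, the pair $(L,\eta)$ is \emph{admissible} if there is an $\eps>0$ such that every $\eps$-chain of length $L$ with base $\nr f\le2\nr{A^{-1}}$ has an index $k$ with $\nr{y_k}<\eta$.
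\end{definition}

\subsection{An averaging estimate}

\begin{lemma}\label{lem:avg}
Under Assumption \ref{as:G}, for every $\eta\in(0,1]$ there is an $L$ such that $(L,\eta)$ is admissible. It depends only on $\eta$ and on upper bounds for $1/a$, $p$, $\nr A$ and $\nr{A^{-1}}$.
\end{lemma}
\begin{proof}
We write $C$ for constants that depend only on these four bounds. Let $\eps\in(0,1)$ and $N=\lceil\eps^{-2}\rceil$. Consider an $\eps$-chain and put $v_k=A^{-1}y_k$, so that $\nr{v_k}\le C$.

The points $(t_k,Pv_k)$ lie in a bounded subset of a space of dimension $p+1$. This subset is covered by $(C/\eps)^{p+1}$ sets of diameter $\eps$. So if $L\ge(C/\eps)^{p+1}2^N$, then $2^N$ of the points lie in one of the sets. We keep only these indices and relabel them $1,\dots,2^N$, preserving their order. Subtracting the two relations in \eqref{eq:chain} and using $|t_j-t_k|\le\eps$ gives
\begin{equation}\label{eq:avg1}
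|(Av_k,\ v_k-Mv_j)|\le C\eps\qquad(j<k).
\end{equation}

For a dyadic interval $E$ of indices, let $v_E$ be the mean of the $v_k$ over $E$. Let $Q_i$ be the mean of $\nr{v_E}^2$ over the $2^i$ dyadic intervals of length $2^{N-i}$. By the parallelogram law, $Q_{i+1}-Q_i$ is the mean of $\frac14\nr{v_E-v_F}^2$, where $E$ and $F$ are the left and right halves of one of these intervals. Since $0\le Q_0$ and $Q_N\le C$, some pair of halves satisfies
\[
\nr{v_E-v_F}^2\le C/N\le C\eps^2 .
\]
Every index of $E$ precedes every index of $F$. Averaging \eqref{eq:avg1} over $j\in E$ and $k\in F$, and recalling that $M=I-A$, we find
\[
\avg_{k\in F}\,(Av_k,v_k)\le(Av_F,Mv_E)+C\eps\le(Av_F,v_F)-\nr{Av_F}^2+C\eps .
\]
On the other hand, $\nr{P(v_k-v_F)}\le\eps$, so \eqref{eq:garding} gives
\begin{align*}
\avg_{k\in F}\,(Av_k,v_k)&=(Av_F,v_F)+\avg_{k\in F}\,(A(v_k-v_F),v_k-v_F)\\
&\ge(Av_F,v_F)+\frac a2\avg_{k\in F}\nr{v_k-v_F}^2-b\eps^2 .
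\end{align*}
The term $(Av_F,v_F)$, whose sign is unknown, cancels. What remains is
\[
\nr{Av_F}^2+\frac a2\avg_{k\in F}\nr{v_k-v_F}^2\le C\eps .
\]
Therefore
\[
\avg_{k\in F}\nr{y_k}^2=\nr{Av_F}^2+\avg_{k\in F}\nr{A(v_k-v_F)}^2\le C\eps .
\]
It suffices to choose $\eps$ with $C\eps<\eta^2$.
\end{proof}

\subsection{A determinant estimate}
For a bounded operator $J$ between Hilbert spaces, let $\sigma_j(J)$ be the infimum of the norms of its restrictions to closed subspaces of codimension less than $j$. For compact $J$ these are the usual singular values. Let $\vol$ denote the square root of the Gram determinant. Restricting $J$ to $\spn\{c_j\}$ and applying Hadamard's inequality gives
\begin{equation}\label{eq:det}
\big|\det[(y_k,Jc_j)]_{k,j=1}^n\big|\le\sigma_1(J)\cdots\sigma_n(J)\,\vol(c_1,\dots,c_n)\prod_{k=1}^n\nr{y_k}.
\end{equation}
For a nonincreasing sequence $s=(s_1,s_2,\dots)$ of nonnegative numbers, put $\bar s_\ell=(s_1\cdots s_\ell)^{1/\ell}$ and
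\begin{equation}\label{eq:Theta}
\Theta_L(s)=\min\Big\{\frac{\bar s_\ell}{1-\bar s_\ell}\,s_1\cdots s_{L-\ell}\ :\ 1\le\ell\le L,\ \bar s_\ell<1\Big\}.
\end{equation}
An empty product is $1$, and an empty minimum is $\infty$.

\begin{lemma}\label{lem:det}
Let $Z\supseteq X$ be a Hilbert space, and let $J:Z\to X$ be a bounded extension of $K$ with $\sigma_j(J)\le s_j$, where all $s_j>0$. Let $z_0\in Z$ be a unit vector. Consider an $\eps$-chain of length $L$ with base $Jz_0$ in which every $\nr{y_k}\ge\eta>0$, and put $d_k=y_k-t_kz_0$. For sufficiently small $\eps\ge0$ the following hold.

(a) For each $n\le L$ there are $\lambda_1,\dots,\lambda_n=O(1)$ such that $z=z_0-\sum_{k\le n}\lambda_kd_k$ satisfies
\[
\nr z\le(1+O(\eps))\,s_1\cdots s_n .
\]

(b) $\eta\le(1+O(\eps))\,\Theta_L(s)$.

\noindent The threshold for $\eps$ and the implied constants depend only on $\eta$, $L$ and $s$.
\end{lemma}
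\begin{proof}
We have $Jd_j=Ky_j-t_jf$ and $A^{-1}=I+K$. So by \eqref{eq:chain} the matrix $[(y_k,Jd_j)]$ is, up to entries of size $\eps$, upper triangular with diagonal entries $-\nr{y_k}^2$. All its entries are bounded by $2s_1$. Its leading minor of order $n$ therefore has modulus $(1+O(\eps))\prod_{k\le n}\nr{y_k}^2$, and \eqref{eq:det} gives
\begin{equation}\label{eq:vol}
\vol(d_1,\dots,d_n)\ge(1-O(\eps))\,\frac{\prod_{k\le n}\nr{y_k}}{s_1\cdots s_n}.
\end{equation}
Let $z$ be the component of $z_0$ orthogonal to $d_1,\dots,d_n$. Then
\[
\nr z=\frac{\vol(z_0,d_1,\dots,d_n)}{\vol(d_1,\dots,d_n)}
=\frac{\vol(z_0,y_1,\dots,y_n)}{\vol(d_1,\dots,d_n)}\le(1+O(\eps))\,s_1\cdots s_n .
\]
The coefficients $\lambda_k$ are bounded because $\nr{d_k}\le2$ and the volume in \eqref{eq:vol} is bounded below. This proves (a).

For (b), let $\ell$ attain the minimum in \eqref{eq:Theta}, and take $z$ from (a) with $n=L-\ell$. For $n<j\le L$ put
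\[
c_j=y_j-t_jz=d_j+t_j\sum_{i\le n}\lambda_id_i .
\]
Since $(y_k,Jd_i)=O(\eps)$ for $i\le n<k$, the matrix $[(y_k,Jc_j)]_{n<k,j\le L}$ is again upper triangular with diagonal entries $-\nr{y_k}^2$, up to $O(\eps)$. By \eqref{eq:det} and Hadamard's inequality,
\[
(1-O(\eps))\prod_{k>n}\nr{y_k}^2\le\bar s_\ell^{\,\ell}\prod_{k>n}\nr{y_k}\big(\nr{y_k}+\nr z\big).
\]
Hence $\nr{y_k}\le(1+O(\eps))\,\bar s_\ell\,(\nr{y_k}+\nr z)$ for some $k>n$. Solving for $\nr{y_k}$ and inserting (a) proves (b).
\end{proof}

From now on we write $\sigma_j=\sigma_j(K)$ and
\[
\sigma=(\sigma_1,\sigma_2,\dots),\qquad \sigma^+=(\sigma_1+2\nr{A^{-1}},\sigma_1,\sigma_2,\dots).
\]

\begin{cor}\label{cor:adm}
If $\Theta_L(\sigma^+)<\eta\le1$, then $(L,\eta)$ is admissible.
\end{cor}
\begin{proof}
Given a base $f$ with $\nr f\le2\nr{A^{-1}}$, take $Z=X\oplus\R$, $z_0=(0,1)$ and $J(y,\xi)=Ky+\xi f$. Then $\sigma_j(J)\le\sigma_j^+$. Apply Lemma \ref{lem:det}(b) with a positive sequence $s\ge\sigma^+$ so close to $\sigma^+$ that $\Theta_L(s)<\eta$.
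\end{proof}

\section{Convergence rates}\label{sec:rates}

\subsection{Affine maps}
We begin with the main result. It needs only some of the steps to be of type I.

\begin{theorem}[Convergence with finite depth]\label{thm:main}
Let $g$ be affine and satisfy Assumption \ref{as:G}, with any $\beta>0$. For each $\theta\in(0,1)$ there is an integer $L$, depending only on $\theta$ and on upper bounds for $1/a$, $p$, $\nr A$ and $\nr{A^{-1}}$, with the following property.

Let $L\le N\le m+1$, and run Algorithm \ref{alg:aa} from any $x_0$ so that any $N$ consecutive steps include at least $L$ of type I. Then
\begin{equation}\label{eq:main}
\min_{n<j\le n+N}\nr{w_j}\le\theta\nr{w_n}\quad\text{for all }n,
\qquad
r_k\le\theta^{\lfloor k/N\rfloor}\nr{w_0}\quad\text{for all }k .
\end{equation}
In particular, the pure type I method satisfies \eqref{eq:main} with $N=L$ for every depth $m\ge L-1$. If $p=0$, the whole sequence $x_k$ converges R-linearly to $x^*$.
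\end{theorem}
\begin{proof}
Let $\eta=\theta/(1+\nr A)$, and take $L$ from Lemma \ref{lem:avg}. Apply Lemma \ref{lem:chain} with $\rho=\nr{w_n}$ to $L$ type I steps in $[n,n+N-1]$. The base has norm at most $\nr{A^{-1}}$. By admissibility and \eqref{eq:success}, one of these steps has $\nr{w_{k+1}}\le\nr M\eta\rho\le\theta\rho$. This is the first inequality.

Iterating it gives indices $0=n_0<n_1<\cdots$ with $n_{i+1}-n_i\le N$ and $\nr{w_{n_i}}\le\theta^i\nr{w_0}$. If $n_i\le k<n_{i+1}$, then $x_{n_i}$ is in the window at step $k$ and $i\ge\lfloor k/N\rfloor$. This gives the second inequality.

A type II step always satisfies $\nr{w_{k+1}}\le\nr Mr_k$. If $p=0$, every type I step is regular, and for each $x_j$ in the window we have
\[
a\nr{v_k}^2\le(Av_k,v_k)=(Av_k,e_j)\le\nr A\nr{v_k}\nr{e_j}.
\]
So $\nr{e_{k+1}}=\nr{Mv_k}\le Cr_k$ for these steps too.
\end{proof}

When $p>0$, a nearly singular step can produce a large iterate, as in the Arnoldi method. The theorem shows that such iterates never spoil later progress. The next result makes the rate explicit.

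\begin{theorem}[Rate in terms of singular values]\label{thm:rate}
Let $g$ be affine, with $A$ invertible, and let all steps be of type I.

(i) If $L\le m+1$ and steps $n,\dots,n+L$ are regular, then the affine hull of $w_n^\alpha,\dots,w_{n+L}^\alpha$ contains a vector of norm at most $\sigma_1\cdots\sigma_L\nr{w_n^\alpha}$.

(ii) If $\Theta_{m+1}(\sigma)<1$, then each regular step $n$ is followed by a regular step $k\le n+m+1$ with $\nr{w_k^\alpha}\le\Theta_{m+1}(\sigma)\nr{w_n^\alpha}$. Consequently, for every $x_0$,
\[
\limsup_{k\to\infty}r_k^{1/k}\le\rho_m:=\Theta_{m+1}(\sigma)^{1/(m+1)} .
\]
\end{theorem}
\begin{proof}
Since the run does not stop, no $y_k$ vanishes. Let step $n$ be regular, so that $e_{n+1}=Ky_n$ by \eqref{eq:step}. By Lemma \ref{lem:chain} with $\rho=\nr{y_n}$, steps $n+1,\dots,n+m+1$ give a $0$-chain with base $Kz_0$, where $z_0=y_n/\rho$.

Apply Lemma \ref{lem:det} with $Z=X$, $J=K$ and $\eps=0$, taking for $\eta$ the smallest norm in the chain, and let $s$ decrease to $\sigma$. If the first $L$ steps of the chain are regular, the vector $\rho z$ of part (a) is an affine combination of $y_n,\dots,y_{n+L}$. This proves (i). Part (b) and \eqref{eq:success} prove the first claim of (ii). The second follows by iteration, since step $0$ is regular and $w_{k+1}=Mw_k^\alpha$ after each regular step.
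\end{proof}

\begin{cor}\label{cor:rate}
Let Assumption \ref{as:G} hold.

(i) If $g'(x^*)$ is compact and $\beta=1$, then $\rho_m\to0$ as $m\to\infty$. If $\sigma_j=O(j^{-\gamma})$ with $\gamma>0$, then $\rho_m=O(m^{-\gamma})$.

(ii) Let $\beta$ be large enough that $a>1/2$. Choose $q\in(0,1)$ with $q^2\ge1-(2a-1)/\nr A^2$. Put $\hat\sigma=\max\{1,\sigma_1\}$, and let $\ell\ge1$ be an integer with
\[
\ell\ge\frac{2p\log(\hat\sigma/q)}{\log(1/q)} .
\]
Then for $m+1\ge\ell$,
\[
\Theta_{m+1}(\sigma)\le\frac{q^{\,m+1-3\ell/2}}{1-\sqrt q}.
\]
Hence $\limsup_{m\to\infty}\rho_m\le q$, and for given $q$ and $\hat\sigma$ a depth $m=O(p+1)$ suffices for convergence.
\end{cor}
\begin{proof}
In case (i) the operator $K$ is compact, so $\sigma_j\to0$. Fix any $\ell$ with $\bar\sigma_\ell<1$ in \eqref{eq:Theta}, and use $n!\ge(n/e)^n$ for the second claim.

In case (ii), for $v\in V$ we have
\[
\nr{Mv}^2=\nr{Av}^2-2(Av,v)+\nr v^2\le\nr{Av}^2-(2a-1)\nr v^2\le q^2\nr{Av}^2 .
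\]
Thus $K$ has norm at most $q$ on $AV$, which has codimension $p$, and so $\sigma_{p+1}\le q$. For all $n$ it follows that
\[
\sigma_1\cdots\sigma_n\le(\hat\sigma/q)^pq^n\le q^{n-\ell/2}.
\]
In particular $\bar\sigma_\ell\le\sqrt q$. Insert these bounds into \eqref{eq:Theta}.
\end{proof}

Both $a$ and $\nr A$ are proportional to $\beta$, so case (ii) can always be arranged, possibly with $\beta>1$. Choosing $\beta$ so that $a=1$ gives the factor $(1-a^2/\nr A^2)^{1/2}$. This is the classical bound for minimal residual methods on coercive problems \cite{EES}. The $p$ noncoercive directions cost only additional depth.

\subsection{Nonlinear maps}
For nonlinear maps, large coefficients amplify the linearization error, and a large step can leave the region where linearization is valid. The known local results for type II with $m\ge2$ likewise assume or enforce bounds on the coefficients \cite{TK,EPRX,LZ}. We use three familiar safeguards, governed by one parameter $\tau$.

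\begin{alg}[Safeguarded type I step]\label{alg:safe}
Let $\tau\in(0,1)$. At step $k$, let $b=b(k)$ be the latest index in the window with $\nr{w_b}=r_k$.

[a.] For this step, keep the points $x_j$ of the window with $\nr{x_j-x_b}\le r_k/\tau$. Summing over the kept $j\ne b$, define $S\gamma=\sum_j\gamma_j(x_j-x_b)$ and $D\gamma=\sum_j\gamma_j(w_j-w_b)$.

[b.] Let $\Gamma$ be the span of the right singular vectors of $S$ whose singular values are at least $\tau r_k$.

[c.] Find $(t,\gamma)\in[0,1]\times\Gamma$ with $tw_b+D\gamma\perp S\Gamma$ and $\max\{t,\ \sqrt\tau\,\nr{S\gamma}/r_k\}=1$.

[d.] Set $x_{k+1}=x_b+S\gamma+tw_b+D\gamma$.
\end{alg}

Part [c] is always solvable. It is a homogeneous linear system with one more unknown than equations, followed by a normalization, and $S$ is injective on $\Gamma$. If nothing is removed in [a] or [b] and $t=1$, this is the type I step of Algorithm \ref{alg:aa}. There are no restarts, and each step evaluates $g$ once.

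\begin{theorem}[Local convergence]\label{thm:nonlinear}
Let Assumption \ref{as:G} hold. Let $(L,\eta)$ be admissible, let $m\ge L-1$, and let $\eta\max\{1,\nr M\}<\theta<1$. For every sufficiently small $\tau$ there are a constant $C_\tau$ and a neighborhood of $x^*$ from which Algorithm \ref{alg:safe} satisfies
\[
\nr{x_{k+1}-x^*}\le C_\tau\,\theta^{\lfloor k/L\rfloor}\nr{w_0}\qquad\text{for all }k .
\]
\end{theorem}

By Lemma \ref{lem:avg}, the theorem applies for every $\beta$ and all large $m$. By Corollary \ref{cor:adm}, we may take $L=m+1$ and any $\theta<1$ that exceeds $\max\{1,\nr M\}\,\Theta_{m+1}(\sigma^+)$.

\begin{proof}
Differentiability gives $w(x)=-A(x-x^*)+o(\nr{x-x^*})$. Fix a ball $U$ about $x^*$ in which $\nr{x-x^*}\le2\nr{A^{-1}}\nr{w(x)}$. Constants $C$ below do not depend on $\tau$.

Suppose that $x_b\in U$ and $r_k\le r$. Every kept point lies within $C_\tau r$ of $x^*$, and the Euclidean norm of $\gamma$ is at most $\tau^{-3/2}$. Write $t_k=t$, $v_k=te_b+S\gamma$ and $y_k=Av_k$. As $r\to0$ with $\tau$ fixed,
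\begin{equation}\label{eq:lin}
tw_b+D\gamma=-y_k+o(r),\qquad e_{k+1}=(1-t_k)e_b+Mv_k+o(r).
\end{equation}
Since $\nr{S\gamma}\le\tau^{-1/2}r$, for small $r$ we have
\begin{equation}\label{eq:size}
\nr{y_k}+\nr{e_{k+1}}\le C\tau^{-1/2}r .
\end{equation}
In particular $x_{k+1}\in U$.

Call $n$ a \emph{record} if $x_0,\dots,x_n\in U$ and $\nr{w_n}\le\nr{w_j}$ for all $j\le n$. Put $r=\nr{w_n}$. We claim that if $r$ is small enough, then $\nr{w_j}\le\theta r$ for some $j\in(n,n+L]$.

Suppose not. For $n\le k<n+L$ the window contains $x_n,\dots,x_k$, and we have $\theta r<r_k\le r$ and $b(k)\ge n$. By \eqref{eq:size}, the points $x_n,\dots,x_k$ lie within $C\tau^{-1/2}r$ of one another. For small $\tau$ this is less than $\theta r/\tau$, so all of them are kept at step $k$.

By [b], each kept difference $x_j-x_b$ is within $\tau r$ of $S\Gamma$. So [c], \eqref{eq:lin} and \eqref{eq:size} give
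\[
(y_k,S\gamma)=o(r^2),\qquad |(y_k,x_i-x_j)|\le C\tau^{1/2}r^2+o(r^2)\quad(n\le i,j\le k).
\]
We also have
\begin{align*}
A^{-1}y_k-t_ke_n&=S\gamma+t_k(x_{b(k)}-x_n),\\
Ky_j-t_je_n&=e_{j+1}-(1-t_j)e_{b(j)}-t_je_n+o(r)\qquad(n\le j<k).
\end{align*}
Hence the pairs $(y_k/r,t_k)$ satisfy \eqref{eq:chain} with base $e_n/r$ and with $\eps=C\tau^{1/2}+o(1)$.

If $t_k<1$, then $\nr{S\gamma}\ge\theta\tau^{-1/2}r$, so $\nr{y_k}\ge r$ for small $\tau$. Thus $\max\{\nr{y_k}/r,t_k\}\ge1$ in all cases, and normalizing the pairs does not increase $\eps$. The base has norm at most $2\nr{A^{-1}}$. Choose first $\tau$ and then $r$ so small that admissibility applies. It yields a step with $t_k=1$ and $\nr{y_k}<\eta r$. By \eqref{eq:lin},
\[
\nr{w_{k+1}}=\nr{My_k}+o(r)\le\theta r .
\]
This contradiction proves the claim.

The first $j>n$ with $\nr{w_j}\le\theta r$ is again a record. Starting from $n_0=0$, we obtain records $n_i$ with $n_{i+1}-n_i\le L$ and $\nr{w_{n_i}}\le\theta^i\nr{w_0}$. For $n_i\le k<n_{i+1}$ we have $i\ge\lfloor k/L\rfloor$, and \eqref{eq:size} with $r=\nr{w_{n_i}}$ gives the stated bound.
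\end{proof}

\section{Examples}\label{sec:ex}
The first three examples show that the hypotheses and estimates cannot simply be improved. The last subsection verifies the hypotheses for two standard problems.

\subsection{Type II can diverge at every depth}\label{sec:II}
It is known that the stagnation of GMRES carries over to type II with unlimited depth \cite{WN,PE}. With a sliding window it can become divergence. Let $X=\R^2$, $\beta=1$ and $g(x)=Mx$, where
\[
M=\begin{pmatrix}1&-1\\1&1\end{pmatrix},\qquad A=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Assumption \ref{as:G} holds with $V=\{0\}$. Suppose the window contains a point $x$ and consists only of copies of $x$ and $Mx$. Their residuals are $w=w(x)$ and $w-Aw$. Since $Aw\perp w$, the least-squares problem selects $w$, and the next iterate is $Mx$. By induction,
\[
x_k=M^{\lceil k/(m+1)\rceil}x_0 .
\]
As $M$ multiplies norms by $\sqrt2$, type II diverges for every $m$ and every $x_0\ne0$. For type I with $m\ge2$, step $1$ is singular, $S_2=\R^2$, and $x_3=x^*$.

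\subsection{The product of singular values is sharp}
Let $\phi_1,\phi_2,\dots$ be an orthonormal basis and let $M\phi_j=\mu_j\phi_{j+1}$, where $\frac12\ge\mu_1\ge\mu_2\ge\dots>0$ and $\sum_j\mu_j<\infty$. Restricting $K=M(I-M)^{-1}$ to the closed span of $\{\phi_i\}_{i\ge j}$ gives $\sigma_j\le\mu_j/(1-\mu_j)$.

Take $w_0=\phi_1$. Every affine combination of $w_0^\alpha,\dots,w_L^\alpha$ has the form $\sum_{j=0}^Lc_jM^j\phi_1$ with $\sum_jc_j=1$. By the Cauchy--Schwarz inequality, its squared norm is at least
\[
\Big(\sum_{j=0}^L(\mu_1\cdots\mu_j)^{-2}\Big)^{-1}\ge\frac34(\mu_1\cdots\mu_L)^2 .
\]
Since $\prod_j(1-\mu_j)>0$, Theorem \ref{thm:rate}(i) is sharp up to a constant independent of $L$. The same lower bound applies to full GMRES.

\subsection{Invertibility alone is not enough}
Let $M$ be $c>0$ times the bilateral shift on $\ell^2(\mathbb Z)$. For $c<1$ the operator $A$ is coercive. For $c>1$ it is invertible but violates the G{\aa}rding inequality. If $c>1$ and $w_0$ is a unit coordinate vector, the computation above shows that every residual of every Anderson method has squared norm at least $(\sum_{j\ge0}c^{-2j})^{-1}=1-c^{-2}$.

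\subsection{Indefinite elliptic problems and steady flows}
Let $\Omega$ be a bounded Lipschitz domain, and let $X=H_0^1(\Omega)$ with the gradient inner product. Consider
\[
-\operatorname{div}(\kappa\nabla u)+\mathbf b\cdot\nabla u-\omega^2u=F,
\]
where $\kappa$ and $\mathbf b$ are bounded, $\inf\kappa>0$, and the problem is uniquely solvable. Let $g$ be the Richardson iteration preconditioned by the Laplacian. The principal part of $A$ is coercive and the other terms are compact, so Theorem \ref{thm:main} applies. The plain iteration diverges for every $\beta>0$ as soon as $A$ has a negative eigenvalue.

A conforming finite element discretization compresses $A$ to a subspace, so it inherits the bounds for $1/a$, $p$ and $\nr A$. On fine meshes its inverse is uniformly bounded \cite{schatz}. The depth and the rate in Theorem \ref{thm:main} are therefore independent of the mesh.

For the steady Navier--Stokes equations with no-slip conditions in dimension $d=2$ or $3$, let $X$ be the divergence-free subspace of $H_0^1(\Omega)^d$. Write $B(u,v,\phi)=\int u\cdot\nabla v\cdot\phi$. The Picard map is defined by
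\[
\nu(g(u),\phi)+B(u,g(u),\phi)=\langle F,\phi\rangle\qquad(\phi\in X).
\]
At a solution $u^*$, its derivative $z=g'(u^*)h$ solves $\nu(z,\phi)+B(u^*,z,\phi)=-B(h,u^*,\phi)$. Taking $\phi=z$ gives $\nu\nr z\le C\nr{u^*}\nr h_{L^4}$, so $g'(u^*)$ is compact. The kernel of $A$ is that of the linearized equations. Hence Theorem \ref{thm:nonlinear} applies at every nonsingular steady flow, stable or not.

\section{Conclusion}
A finite sliding window is enough for type I Anderson acceleration to solve every invertible affine problem that satisfies a G{\aa}rding inequality. No contractivity, restart or condition on the coefficients is needed, and the depth is independent of the dimension. The choice between the two types matters here: type II can diverge at every depth, and interleaving type I steps removes that failure.

We have not determined whether pure type II converges for generic indefinite problems and starting points. Nor do we know whether the safeguards of Algorithm \ref{alg:safe} can be omitted for most starting points. All results concern exact arithmetic.

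\begin{thebibliography}{99}\small
\bibitem{anderson} D. G. Anderson, Iterative procedures for nonlinear integral equations, \emph{J. ACM} 12 (1965), 547--560.
\bibitem{blechta} J. Blechta, Stability of linear GMRES convergence with respect to compact perturbations, arXiv:2005.12960.
\bibitem{DPW} R. DeVore, G. Petrova and P. Wojtaszczyk, Greedy algorithms for reduced bases in Banach spaces, \emph{Constr. Approx.} 37 (2013), 455--466.
\bibitem{EES} S. C. Eisenstat, H. C. Elman and M. H. Schultz, Variational iterative methods for nonsymmetric systems of linear equations, \emph{SIAM J. Numer. Anal.} 20 (1983), 345--357.
\bibitem{EPRX} C. Evans, S. Pollock, L. G. Rebholz and M. Xiao, A proof that Anderson acceleration improves the convergence rate in linearly converging fixed-point methods (but not in those converging quadratically), \emph{SIAM J. Numer. Anal.} 58 (2020), 788--810.
\bibitem{FS} H. Fang and Y. Saad, Two classes of multisecant methods for nonlinear acceleration, \emph{Numer. Linear Algebra Appl.} 16 (2009), 197--221.
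\bibitem{GLZ} C. Garner, G. Lerman and T. Zhang, Improved convergence factor of windowed Anderson acceleration for symmetric fixed-point iterations, arXiv:2311.02490.
\bibitem{griewank} A. Griewank, The local convergence of Broyden-like methods on Lipschitzian problems in Hilbert spaces, \emph{SIAM J. Numer. Anal.} 24 (1987), 684--705.
\bibitem{LZ} G. Lerman and T. Zhang, When windowed Anderson acceleration converges faster, arXiv:2610.30073.
\bibitem{moret} I. Moret, A note on the superlinear convergence of GMRES, \emph{SIAM J. Numer. Anal.} 34 (1997), 513--516.
\bibitem{PR} S. Pollock and L. G. Rebholz, Anderson acceleration for contractive and noncontractive operators, \emph{IMA J. Numer. Anal.} 41 (2021), 2841--2872.
\bibitem{PE} F. A. Potra and H. Engler, A characterization of the behavior of the Anderson acceleration on linear problems, \emph{Linear Algebra Appl.} 438 (2013), 1002--1011.
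\bibitem{QLD} T. Quartz, J. Liu and H. De Sterck, On the global convergence of Anderson acceleration, arXiv:2612.02735.
\bibitem{saad} Y. Saad, Acceleration methods for fixed-point iterations, \emph{Acta Numer.} 34 (2025), 805--890.
\bibitem{schatz} A. H. Schatz, An observation concerning Ritz--Galerkin methods with indefinite bilinear forms, \emph{Math. Comp.} 28 (1974), 959--962.
\bibitem{TK} A. Toth and C. T. Kelley, Convergence analysis for Anderson acceleration, \emph{SIAM J. Numer. Anal.} 53 (2015), 805--819.
\bibitem{WN} H. F. Walker and P. Ni, Anderson acceleration for fixed-point iterations, \emph{SIAM J. Numer. Anal.} 49 (2011), 1715--1735.
\bibitem{WBLY} F. Wei, C. Bao, Y. Liu and G. Yang, Convergence analysis for restarted Anderson mixing and beyond, arXiv:2307.02062.
\bibitem{ZOB} J. Zhang, B. O'Donoghue and S. Boyd, Globally convergent type-I Anderson acceleration for nonsmooth fixed-point iterations, \emph{SIAM J. Optim.} 30 (2020), 3170--3197.
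\end{thebibliography}

\end{document}
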